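# A short proof of Erdélyi's lower bound for the Mahler measure of the Fekete polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Erdélyi proved that the Mahler measure of the Fekete polynomial $f_p$ is at least $c\sqrt p$ for all large primes $p$, with an absolute constant $c>1/2$. We give a short, self-contained proof in which any $c<2^{-9/10}=0.5358\ldots$ is admissible. The proof compares the Mahler measure with the geometric mean of $|f_p|$ on the circle of radius $e^{-4/p}$, where Parseval's formula shows that $f_p$ is small. Its only arithmetic input is the modulus of a Gauss sum.

## 1. Introduction and Notation

For a nonzero complex polynomial
$$Q(z)=\sum_{k=0}^d b_kz^k=b_d\prod_{j=1}^d(z-a_j)$$
and a radius $r>0$, put
$$M_0(Q,r):=\exp\left(\frac1{2\pi}\int_0^{2\pi}\log|Q(re^{it})|\,dt\right).$$
Thus $M_0(Q):=M_0(Q,1)$ is the Mahler measure of $Q$. Jensen's formula states that
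$$M_0(Q,r)=|b_d|\prod_{j=1}^d\max\{r,|a_j|\}.\tag{1.1}$$
Since a geometric mean is at most the quadratic mean, Parseval's formula gives
$$M_0(Q,r)^2\le\sum_{k=0}^d|b_k|^2r^{2k}.\tag{1.2}$$

Throughout, $p$ is an odd prime, $\zeta_p:=e^{2\pi i/p}$, and
$$f_p(z):=\sum_{k=1}^{p-1}\left(\frac kp\right)z^k$$
is the Fekete polynomial formed with the Legendre symbol modulo $p$. By (1.2) we have $M_0(f_p)\le\sqrt{p-1}$. In the other direction, Erdélyi and Lubinsky [E-07] showed that $M_0(f_p)\ge(1/2-o(1))\sqrt p$. Erdélyi [E-18] then went beyond the constant $1/2$.

**Theorem 1.1 (Erdélyi).** *For some absolute constant $c>1/2$, every sufficiently large prime $p$ satisfies $M_0(f_p)\ge c\sqrt p$.*

His proof finds many zeros of $f_p$ on the unit circle that stay away from the midpoints between consecutive $p$-th roots of unity. It combines a count of sign changes, the large sieve applied to $f_p'$, and the limiting distribution of the values of $f_p$ at these midpoints. That distribution was determined by Conrey, Granville, Poonen, and Soundararajan [C-00] using Weil's bound for character sums.

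Klurman, Lamzouri, and Munsch [K-23] later found the asymptotic behavior.

**Theorem 1.2 (Klurman, Lamzouri, and Munsch).** *As $p\to\infty$, the ratio $M_0(f_p)/\sqrt p$ tends to a constant $k_0\approx0.74$.*

This is stronger than Theorem 1.1 and than the bounds proved below. Its proof uses Weil's bound, convergence in law to a random process, and uniform control of the logarithmic singularities. The constant is then evaluated numerically. The method was extended to Turyn polynomials and their generalizations in [M-24] and [B-25]. None of these results is used in this paper.

## 2. Result

We prove Theorem 1.1 in the following explicit form.

**Theorem 2.1.** *Let $c<2^{-9/10}=0.5358\ldots$. Then*
$$M_0(f_p)\ge c\sqrt p$$
*for every sufficiently large prime $p$.*

A remark after the proof raises $2^{-9/10}$ to $2^{-3/4}=0.5946\ldots$.

From [E-07] and [E-18] we keep the scheme that gives the constant $1/2$: divide out the zero of $f_p$ at $1$, multiply the values of the quotient at the $p$-th roots of unity, and express this product through the zeros $a_j$. The factor $2$ is lost in the estimate
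$$|1-a_j^p|\le2\max\{1,|a_j|^p\},$$
which is nearly sharp only when $a_j^p$ is near $-1$. Erdélyi gains by studying the arguments of the numbers $a_j^p$. The new step here is to use their moduli instead. These are controlled directly by (1.1) and (1.2), so no zeros have to be located or counted. Applying Jensen's formula on circles close to the unit circle is a familiar device for random polynomials; see, for example, [Y-20].

## 3. Lemmas

The first lemma is classical.

**Lemma 3.1 (Gauss).** *We have $f_p(1)=0$, and $|f_p(\zeta_p^k)|=\sqrt p$ for $k=1,\ldots,p-1$.*

The multiplicity in the next lemma is in fact $1$ or $2$ [C-00, Lemma 4], but a crude bound is enough and is quicker to prove.

**Lemma 3.2.** *The multiplicity $m$ of the zero of $f_p$ at $1$ satisfies $m\le18+\frac12\log p$.*

The third lemma is the key. It sharpens [E-18, Lemma 3.2], where the right-hand side is $2M_0(Q)$.

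**Lemma 3.3.** *Let $r:=e^{-4/p}$. Every nonzero complex polynomial $Q$ of degree at most $p$ satisfies*
$$\left(\prod_{k=0}^{p-1}|Q(\zeta_p^k)|\right)^{1/p}\le2\,M_0(Q)^{5/6}\,M_0(Q,r)^{1/6}.$$

## 4. Proofs of the Lemmas

*Proof of Lemma 3.1.* There are as many quadratic residues as nonresidues, so $f_p(1)=0$. Multiplicativity of the Legendre symbol gives $f_p(\zeta_p^k)=\left(\frac kp\right)f_p(\zeta_p)$ for $1\le k\le p-1$, so these $p-1$ values have the same modulus. That modulus is $\sqrt p$, because orthogonality gives $\sum_{k=0}^{p-1}|f_p(\zeta_p^k)|^2=p(p-1)$. $\square$

*Proof of Lemma 3.2.* The function $F(t):=f_p(e^{it})$ vanishes to order $m$ at $0$, and $|F^{(m)}(t)|\le\sum_{k=1}^{p-1}k^m\le p^{m+1}$ for real $t$. By Lemma 3.1 and Taylor's formula with integral remainder,
$$\sqrt p=|F(2\pi/p)|\le p\,\frac{(2\pi)^m}{m!}=p\,e^{-m}\,\frac{(2\pi e)^m}{m!}\le p\,e^{2\pi e-m}.$$
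Take logarithms and use $2\pi e<18$. $\square$

*Proof of Lemma 3.3.* We first show that
$$\left(\frac{1+x}2\right)^6\le\max\{1,x\}^5\,\max\{e^{-4},x\},\qquad x\ge0.\tag{4.1}$$
For $x\ge1$ this is clear. It holds at $x=e^{-4}=0.0183\ldots$, where the left-hand side is less than $0.51^6<0.018$. It therefore holds on $[e^{-4},1]$, where the left-hand side is convex and the right-hand side is linear. It also holds on $[0,e^{-4}]$, where the left-hand side is increasing and the right-hand side is constant.

Now write $Q(z)=b\prod_{j=1}^d(z-a_j)$ with $d\le p$. Using (4.1) with $x=|a_j|^p$, and noting that $r^p=e^{-4}$, we get
$$\begin{aligned}
\prod_{k=0}^{p-1}|Q(\zeta_p^k)|&=|b|^p\prod_{j=1}^d|1-a_j^p|\le|b|^p\prod_{j=1}^d\left(1+|a_j|^p\right)\\
&\le2^d\,|b|^p\prod_{j=1}^d\max\{1,|a_j|\}^{5p/6}\max\{r,|a_j|\}^{p/6}.
\end{aligned}$$
By (1.1) the last expression equals $2^dM_0(Q)^{5p/6}M_0(Q,r)^{p/6}$. Take $p$-th roots. $\square$

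## 5. Proof of Theorem 2.1

Let $r:=e^{-4/p}$, let $m$ be as in Lemma 3.2, and put $g(z):=f_p(z)/(z-1)^m$. The polynomial $g$ has integer coefficients and $g(1)\ne0$, so $|g(1)|\ge1$. Since $\prod_{k=1}^{p-1}|\zeta_p^k-1|=p$, Lemma 3.1 gives
$$\prod_{k=0}^{p-1}|g(\zeta_p^k)|\ge p^{(p-1)/2-m}.\tag{5.1}$$

By (1.1), removing zeros at $1$ changes neither of the two geometric means: $M_0(g)=M_0(f_p)$ and $M_0(g,r)=M_0(f_p,r)$. Hence (1.2), applied to $f_p$, gives
$$M_0(g,r)^2\le\sum_{k=1}^\infty e^{-8k/p}=\frac1{e^{8/p}-1}\le\frac p8.\tag{5.2}$$

Apply Lemma 3.3 to $g$, raise both sides to the sixth power, and insert (5.1) and (5.2). The result is
$$p^{3-(6m+3)/p}\le64\,M_0(f_p)^5\sqrt{p/8},$$
that is,
$$M_0(f_p)\ge2^{-9/10}\,p^{-(6m+3)/(5p)}\,\sqrt p.$$
By Lemma 3.2, the factor $p^{-(6m+3)/(5p)}$ tends to $1$ as $p\to\infty$. This proves the theorem. $\square$

**Remark 5.1.** The symmetry of $f_p$ gives a better constant. We have
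$$\left(\frac{1+x}2\right)^6\le\max\{1,x\}^4\,\max\{e^{-4},x\}\,\max\{1,e^{-4}x\},\qquad x\ge0.$$
For $x\le1$ this is (4.1), and for $x>1$ it is (4.1) at $1/x$ multiplied by $x^6$. Use it in the proof of Lemma 3.3 with $Q=g$, whose leading coefficient is $\pm1$. One of the five factors $M_0(g)$ is then replaced by $\prod_j\max\{1,r|a_j|\}$.

The polynomial $g$ has a simple zero at $0$. Since $z^pf_p(1/z)=\pm f_p(z)$, its other zeros are permuted by $a\mapsto1/a$, and so their moduli have product $1$. Therefore
$$\prod_j\max\{1,r|a_j|\}=\prod_{a_j\ne0}\max\{|a_j|^{-1},r\}=\prod_{a_j\ne0}\max\{|a_j|,r\}=\frac{M_0(g,r)}r.$$
Now (5.1) and (5.2) give $p^{3-(6m+3)/p}\le8p\,e^{4/p}M_0(f_p)^4$, and hence
$$M_0(f_p)\ge\left(2^{-3/4}-o(1)\right)\sqrt p.$$
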